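# Optimal Forward-Only Learning for Gate-Model Quantum Neural Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A gate-model quantum neural network (QNN) is trained by adjusting the angles of a sequence of quantum gates. Here, we determine the cost of its gradient when quantum information can move only forward. The network has $L$ trainable gates separated by black-box layers, and the cost is the number of layer calls. We prove that estimating all $L$ derivatives to error $\varepsilon$, with failure probability $\delta$, takes

$$\Theta\!\left(\frac{L^2}{\varepsilon^2}\log\frac{\min\{L,1/\varepsilon\}}{\delta}\right)$$

calls. The lower bound holds for unitary layers on logarithmically many qubits, against learners with unlimited quantum memory and side information. The matching algorithm also works for noisy layers, and at fixed accuracy it saves a factor $\log L$ over the parameter-shift rule. If no information passes between runs, we show that the parameter-shift rule is optimal. Finally, training to an approximate stationary point takes $\Theta(L^2)$ calls at fixed accuracy.

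## 1 Introduction

Gate-model quantum computers evaluate a learning model by passing an input state through a sequence of gates and measuring a readout qubit [2]. For a classical network, backpropagation returns all derivatives for about the price of one evaluation. For a quantum network, the parameter-shift rule [3, 4] treats the $L$ derivatives separately, so its cost is quadratic in $L$.

Gyongyosi and Imre [1] studied training under the constraint that quantum information travels only from input to output. They distinguished nonrecurrent networks from recurrent networks (RQNNs), which keep side information about earlier runs. They proposed a backpropagation procedure whose update cost is linear in the number of gate parameters and which uses no reversed quantum link. That count does not include the cost of extracting derivative information from the quantum device.

The general methods known to beat the quadratic cost run parts of the circuit backward [5, 6, 7]. This is not possible for a dissipative layer, and it may be impractical for an uncharacterized physical evolution. Existing linear lower bounds on the number of runs restrict how the learner measures [17, 18, 19]. They leave open whether quantum memory and collective measurements can replace the backward pass.

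Here, we show that they cannot, and we find the optimal cost up to a constant factor. Our contributions are the following.

- *We prove a lower bound on forward-only gradient estimation that is tight in the number of parameters, the accuracy and the failure probability simultaneously.*
- *We give optimal procedures for nonrecurrent and recurrent learners. The recurrent procedure is new and asymptotically beats the parameter-shift rule.*
- *We prove that every training method has quadratic cost in the worst case, whether or not it uses gradients, and that the Hessian has cubic cost.*

Section 2 reviews earlier work, and Section 3 sets up the model. Section 4 proves the lower bound. Section 5 gives the optimal procedures and the results on training. Section 6 states the conclusions and the remaining gaps. The notation is collected in the Appendix.

## 2 Related Works

### 2.1 Gate-Model Quantum Computers

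In [8], Tang and Wright proved that amplitude estimation in dimension $d$ needs $\Omega(\min\{d,\varepsilon^{-2}\})$ queries when the inverse is unavailable. Their observation that random phases decohere forward queries is the closest precursor of our lower bound. Further bounds without inverse queries appear in [9, 10].

In [13], Fefferman and Kimmel showed that an in-place permutation is hard to invert with forward queries. We prove the version that we need by a recording argument in the style of Zhandry [11] and of Ma and Huang [12]. Splitting a product into random factors is Kilian's randomization [14].

### 2.2 Quantum Neural Networks

In [3, 4], the authors derived the parameter-shift rule. It estimates the gradient with $O(L^2\varepsilon^{-2}\log(L/\delta))$ forward calls. To our knowledge, this is the best previous bound for general networks in our model. With inverse calls, the algorithms of [6, 7] use $\tilde O(L^{3/2}/\varepsilon)$ calls.

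In [5], Abbas et al. obtained a nearly linear number of quantum operations, using inverse gates and an exponentially large classical hypothesis. They also ruled out backpropagation scaling for unknown input states measured one copy at a time. Our lower bound holds for a known input and arbitrary quantum memory.

In [15, 16], the authors obtained cheap gradients for circuits with special commutation structure. In [17], Coyle et al. gave a Cramér–Rao bound for unbiased estimation from a shot oracle. The bounds of [18, 19] concern shifted circuits and adaptively chosen classical parameter settings. These bounds do not cover coherent access to individual layers.

### 2.3 Quantum Machine Learning

In [20], Sinha estimated $m$ observables by sequential weak measurements on about $\sqrt m$ copies at fixed accuracy. Chen, O'Donnell, Pelecanos and Wright sharpened this in [21]. Our Lemma 3 applies their idea along a circuit.

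Our algorithm combines that lemma with the perceptron mistake bound [22] and a random-walk test of the kind used in noisy computation [23]. Predicting a derivative and then checking the prediction is also the strategy of [5].

## 3 System Model

### 3.1 Gate-Model Quantum Neural Network

**Definition 1.** A network consists of an $n$-qubit input state, a known Pauli readout $O$, and $L$ trainable gates

$$U_j(\theta_j)=\exp(-i\theta_jP_j),\qquad j=1,\dots,L,$$

with known Pauli strings $P_j$. Gate $U_j$ is followed by a fixed layer $W_j$, which is a quantum channel independent of $\theta$. The learner has no description of the layers. One application of one layer is a *call*.

The fixed layers, which also appear in [5], represent the part of the device that the learner cannot reverse. The cost $Q$ of a learner is its worst-case number of calls. Input states and all known operations are free. A *run* calls $W_1,\dots,W_L$ once each, in this order, and costs $L$.

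### 3.2 Objective Function

Let $F(\theta)$ be the expectation of $O$ at the output. After the binary label is absorbed into $O$, the loss of [1, 2] is

$$f(\theta)=1-F(\theta)\in[0,2].$$

This also covers a training set: take the input to be a mixture of examples, with the label stored in an extra qubit.

We consider two tasks.

- **Gradient estimation.** Given $\theta$, output $\hat g$ such that $\|\hat g-\nabla f(\theta)\|_\infty\le\varepsilon$ with probability at least $1-\delta$.
- **Training.** Given $\theta^0$, output $\theta$ such that $f(\theta)\le f(\theta^0)$ and $\|\nabla f(\theta)\|_\infty\le\varepsilon$ with probability at least $2/3$.

Throughout, $L\ge8$, $0<\varepsilon\le1/4$ and $0<\delta\le1/3$. All implicit constants are absolute.

### 3.3 Nonrecurrent and Recurrent Learning

**Definition 2.** A *nonrecurrent* learner performs separate runs. Within a run it may use ancillas and any operations between the layers. The runs may share a random seed, but no information passes from one run to another. Their classical records are processed together at the end.

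**Definition 3.** A *recurrent* learner is an arbitrary quantum algorithm that calls the layers in any order and on any states. If the layers are unitary, a call may be the coherent operation $\sum_{t=0}^L|t\rangle\langle t|\otimes W_t$, with $W_0=I$. No inverse, transpose or complex conjugate of a layer is supplied.

Definition 3 includes the recurrent networks of [1], whose side information is classical, and it also permits quantum memory.

### 3.4 Comparative Representation

The following table lists the costs proved below.

| Task | Learner | Number of calls |
|---|---|---|
| Gradient | nonrecurrent | $\Theta(L^2\varepsilon^{-2}\log(L/\delta))$ |
| Gradient | recurrent | $\Theta(L^2\varepsilon^{-2}\log(\min\{L,1/\varepsilon\}/\delta))$ |
| Training | recurrent | $\Omega(L^2\varepsilon^{-2})$ and $O(L^2\varepsilon^{-4}\log(1/\varepsilon))$ |
| Hessian | recurrent | $\Omega(L^3\varepsilon^{-2})$ and $O(L^3\varepsilon^{-2}\log L)$ |

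### 3.5 Parameterization

For the analysis, purify the input and dilate each layer to an isometry. Let $\psi$ be the output vector, and put

$$\phi=O\psi,\qquad \chi_j=\partial_j\psi,\qquad (x,y)=\operatorname{Re}\langle x|y\rangle .$$

The vector $\chi_j$ is the output when $-iP_j$ is inserted after $U_j$. Thus $\phi$ and all $\chi_j$ are unit vectors, and

$$a_j:=\tfrac12\partial_jF=(\phi,\chi_j).\tag{1}$$

**Lemma 1** (parameter shift [3, 4]). One run yields a $\pm1$ variable with mean $a_j$. A nonrecurrent learner can therefore estimate the gradient with $O(L^2\varepsilon^{-2}\log(L/\delta))$ calls.

**Proof.** As a function of $\theta_j$, $F$ is a linear combination of $1$, $\cos2\theta_j$ and $\sin2\theta_j$. Hence $\partial_jF$ is the difference of the values of $F$ at $\theta_j+\pi/4$ and $\theta_j-\pi/4$. Choose the sign of the shift uniformly and multiply the readout by it. Hoeffding's inequality and a union bound give the second claim. ∎

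## 4 Constraint-based Computational Model

The hard networks hide a weak coupling on one of about $L/4$ paths. The same distribution of networks arises whichever of about $L/2$ layers carries the coupling. A learner must therefore probe a constant fraction of the path–layer pairs. Random phases prevent the effects of repeated probes from adding coherently.

### 4.1 A Family of Gate-Model Quantum Neural Networks

Put $m=\lfloor L/4\rfloor$ and $K=L-2m$. Let $\mathcal H$ consist of a flag qubit, two label registers with at least $m+1$ levels each, a padding register and a readout qubit. The network also has one idle qubit. In the input, the readout qubit is $|1\rangle$ and all other qubits are $|0\rangle$. The observable $O$ is $Y$ on the readout qubit.

Let $\mathcal E\subset\mathcal H$ be spanned by the basis vectors whose padding and readout have their input values. Write these vectors as $|\text{flag},x,y\rangle$, and abbreviate

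$$|0\rangle=|0,0,0\rangle,\qquad |j\rangle=|0,j,0\rangle .$$

The remaining basis vectors $e_1,\dots,e_N$ span $\mathcal J=\mathcal E^\perp$. The padding lets us make $N$ as large as needed.

**Encoder.** For $j=1,\dots,m$, let $P_{2j-1}=Y$ and $P_{2j}=X$ act on the flag, and let $W_{2j-1}=I$. The layer $W_{2j}$ makes the exchanges

$$|1,0,0\rangle\leftrightarrow|0,j,0\rangle,\qquad |1,x,0\rangle\leftrightarrow|0,x,j\rangle\quad(1\le x<j),$$

and fixes all other basis vectors. Define $c_j,s_j$ by

$$e^{-i\theta_{2j}X}e^{-i\theta_{2j-1}Y}|0\rangle=c_j|0\rangle+s_j|1\rangle .$$

The label registers record the first two flips of the flag. The state $\Phi(\theta)\in\mathcal E$ after $W_{2m}$ therefore satisfies

$$\langle0|\Phi\rangle=\prod_i c_i,\qquad \langle j|\Phi\rangle=s_j\prod_{i\ne j}c_i .\tag{2}$$

At $\theta=0$,

$$\Phi=|0\rangle,\qquad \partial_{2j-1}\Phi=|j\rangle,\qquad \partial_{2j}\Phi=-i|j\rangle.\tag{3}$$

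**Hidden layers.** Given a unitary $M$ on $\mathcal H$, draw independent Haar unitaries $G_1,\dots,G_{K-1}$. Set

$$G_0=I,\qquad G_K=M,\qquad W_{2m+t}=G_tG_{t-1}^\dagger\quad(1\le t\le K).$$

The last $K$ trainable gates act on the idle qubit. Consequently,

$$F(\theta)=\langle\Phi|M^\dagger OM|\Phi\rangle.\tag{4}$$

**Definition 4.** Let $\Lambda$ be a nonempty set of basis vectors of $\mathcal E$ other than $|0\rangle$. Let $\mathcal T_\Lambda$ be the group of unitaries that multiply each vector of $\Lambda$ by a phase, fix the other basis vectors of $\mathcal E$, and permute $e_1,\dots,e_N$ with arbitrary phases.

Consider a distribution $\mu$ of pairs $(M,b)$, where $b$ is a phase times some $e_x$. We call $\mu$ *$\Lambda$-symmetric* if it is invariant under $(M,b)\mapsto(MT,T^\dagger b)$ for every $T\in\mathcal T_\Lambda$.

Fix $\alpha\in(0,\pi/2)$, and let $z_1,z_2,z_3$ be independent uniform phases. For $\lambda\in\Lambda$, define a unitary $R_\lambda$ by

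$$
\begin{aligned}
R_\lambda|\lambda\rangle&=z_1\cos\alpha\,|\lambda\rangle+z_2\sin\alpha\,b,\\
R_\lambda b&=z_3\left(-\bar z_2\sin\alpha\,|\lambda\rangle+\bar z_1\cos\alpha\,b\right),
\end{aligned}\tag{5}
$$

with the identity on the orthogonal complement. Let $\mu_\lambda$ be the law of $MR_\lambda$. Probabilities under $\mu$ or $\mu_\lambda$ include the choice of the $G_t$.

### 4.2 The Constraint of Forward Propagation

**Lemma 2.** Let $\mu$ be $\Lambda$-symmetric, and let a recurrent learner make $Q\le N/13$ calls. Put $\nu=12Q/(|\Lambda|K)$. For any sets $E_\lambda$ of outputs,

$$\frac1{|\Lambda|}\sum_{\lambda}\Pr_{\mu_\lambda}[E_\lambda]\ \ge\ (\cos\alpha)^{2\nu}\left(\frac1{|\Lambda|}\sum_\lambda\Pr_\mu[E_\lambda]-\frac16\right).\tag{6}$$

**Proof.** The case $Q=0$ is trivial. Otherwise, purify the learner so that it alternates fixed unitaries with calls, and regard each $E_\lambda$ as a projector. For a unit vector $v\in\mathcal H$, let $\Pi_{t,v}$ project onto call index $2m+t$ and register content $G_{t-1}v$. It acts as the identity on the idle qubit and the workspace.

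*Step 1: a change of $M$ can be placed in any layer.* To *insert* $T$ at $t$ means to replace $G_tG_{t-1}^\dagger$ by $G_tTG_{t-1}^\dagger$. For unitary $T$, this is the same as replacing $G_s$ by $G_sT$ for all $s\ge t$. It leaves $G_{t-1}$ unchanged.

Suppose that $T$ depends only on $(M,b)$ and on fresh randomness. By Haar invariance, the new network is distributed as the network built from $MT$. Thus inserting $R_\lambda$ produces $\mu_\lambda$, for every $t$. Likewise, inserting $T\in\mathcal T_\Lambda$ chosen independently of $(G,M,b)$, and replacing $b$ by $T^\dagger b$, preserves the joint law of $(G,M,b)$.

*Step 2: comparison of the output distributions.* Fix $\lambda$ and $t$. Write $\Psi[T]$ for the final vector when a linear map $T$, not necessarily unitary, is inserted at $t$.

Let $T_{\xi,\xi'}$ multiply $|\lambda\rangle$ by $\xi$, multiply $b$ by $\xi'$, and fix their orthogonal complement. Since there are no inverse calls, only nonnegative powers occur in the expansion

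$$\Psi[T_{\xi,\xi'}]=\sum_{\ell,\ell'\ge0}\xi^\ell\xi'^{\ell'}\Psi_{\ell\ell'} .$$

For phases $\xi,\xi'$, the map $T_{\xi,\xi'}$ acts as an element of $\mathcal T_\Lambda$, and inserting it with uniform phases preserves the law of the network. To see this, first insert independent uniform phases on $|\lambda\rangle$ and on all the $e_x$, as Step 1 allows. These phases absorb $\xi$ and $\xi'$. Parseval's identity now gives

$$\Pr_\mu[E_\lambda]=\mathbb E\sum_{\ell,\ell'}\|E_\lambda\Psi_{\ell\ell'}\|^2,$$

and shows that $p(\ell,\ell')=\mathbb E\|\Psi_{\ell\ell'}\|^2$ is a probability distribution.

The mean squared norm of a vector polynomial in a uniform phase is at least the squared norm of its constant term. By (5), $\Psi[R_\lambda]$ is a polynomial in $z_3$, whose constant term is obtained by sending $b$ to zero. That term is a polynomial in $z_2$, with constant term $\Psi[T_{z_1\cos\alpha,0}]$. Averaging successively over $z_3,z_2,z_1$ gives

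$$
\begin{aligned}
\Pr_{\mu_\lambda}[E_\lambda]&\ge\mathbb E\sum_\ell(\cos\alpha)^{2\ell}\|E_\lambda\Psi_{\ell0}\|^2\\
&\ge(\cos\alpha)^{2\nu}\left(\Pr_\mu[E_\lambda]-p(\ell>\nu)-p(\ell'>0)\right).
\end{aligned}\tag{7}
$$

*Step 3: the degree $\ell$ is usually small.* Expand the state before call $r$ in the same way, with coefficients $\Psi^r_{\ell\ell'}$. Up to a unitary independent of $\xi,\xi'$, the coefficient after that call is

$$(I-\Pi_{t,\lambda}-\Pi_{t,b})\Psi^r_{\ell\ell'}+\Pi_{t,\lambda}\Psi^r_{\ell-1,\ell'}+\Pi_{t,b}\Psi^r_{\ell,\ell'-1}.$$

The three terms are orthogonal. The call therefore increases $\sum\ell\|\Psi^r_{\ell\ell'}\|^2$ by $\sum\|\Pi_{t,\lambda}\Psi^r_{\ell\ell'}\|^2$. By Parseval's identity and the invariance used in Step 2,

$$\mathbb E_p[\ell]=\sum_{r=1}^Q\mathbb E\|\Pi_{t,\lambda}\Psi^r\|^2,$$

where $\Psi^r$ is the state before call $r$ with nothing inserted.

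The projectors $\Pi_{t,\lambda}$ for different pairs $(t,\lambda)$ are orthogonal. These means therefore sum to at most $Q$. By Markov's inequality, the average of $p(\ell>\nu)$ over $(t,\lambda)$ is at most $1/12$.

*Step 4: the learner does not find $b$.* Let $\tilde\Psi^r$ be the state before call $r$ when $T_{1,0}$ is inserted. Each call removes exactly the component $\Pi_{t,b}\tilde\Psi^r$. Using Step 1 for the phase on $|\lambda\rangle$, we get

$$p(\ell'>0)=1-\mathbb E\|\Psi[T_{1,0}]\|^2=\sum_{r=1}^Q\mathbb E\|\Pi_{t,b}\tilde\Psi^r\|^2.\tag{8}$$

To bound one term, fix $(G,M,b)$ with $b\propto e_{x_0}$. Insert the map $e_x\mapsto\omega_xe_{\pi(x)}$, with a uniform permutation $\pi$ and independent uniform phases $\omega_x$. By Step 1, this preserves the overall law. The new $b$ is proportional to $e_{x^*}$, where $x^*=\pi^{-1}(x_0)$.

Without the deletion of $b$, the state before call $r$ has the form

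$$\sum_\Gamma\omega^\Gamma v_\Gamma(\pi),\qquad \sum_\Gamma\|v_\Gamma(\pi)\|^2=1.$$

Here $\Gamma$ ranges over multisets of fewer than $Q$ indices, and $\omega^\Gamma=\prod_{x\in\Gamma}\omega_x$. The coefficient $v_\Gamma(\pi)$ depends on $\pi$ only through its values on $\Gamma$. Deleting $b$ sets $\omega_{x^*}=0$. Hence

$$\mathbb E_\omega\|\Pi_{t,e_{x^*}}\tilde\Psi^r\|^2=\sum_\Gamma\mathbf 1[x^*\notin\Gamma]\,\|\Pi_{t,e_{x^*}}v_\Gamma(\pi)\|^2 .$$

For each $\Gamma$, condition on the values of $\pi$ on $\Gamma$. These determine $v_\Gamma$ and whether $x^*\in\Gamma$. If $x^*\notin\Gamma$, then $x^*$ is uniform on at least $N-Q$ indices. Since $\sum_x\Pi_{t,e_x}\le I$, each term of (8) is at most $1/(N-Q)$. Thus

$$p(\ell'>0)\le Q/(N-Q)\le1/12 .$$

Averaging (7) over $(t,\lambda)$ proves (6). ∎

### 4.3 Lower Bound for Gradient Estimation

**Theorem 1.** Let $k=\min\{\lfloor m/2\rfloor,\lfloor1/(8\varepsilon^2)\rfloor\}$. Every recurrent learner for gradient estimation has

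$$Q\ \ge\ \frac{mK}{384\,\varepsilon^2}\ln\frac{k}{2\delta}\ =\ \Omega\!\left(\frac{L^2}{\varepsilon^2}\log\frac{\min\{L,1/\varepsilon\}}\delta\right).\tag{9}$$

This holds at $\theta=0$, for a known basis input and unitary layers on $n=O(\log(L/\varepsilon)+\log\log(1/\delta))$ qubits.

**Proof.** Choose $N$ to be at least 13 times the explicit bound in (9), which requires only the stated number of qubits. We may assume $Q\le N/13$, since otherwise (9) already holds.

Put $\eta=2\varepsilon$. For $J\subseteq\{1,\dots,m\}$ with $|J|\le k$, let $\gamma_J=\sqrt{1-|J|\eta^2}$, so that $\gamma_J^2\ge1/2$. Draw independent uniform phases $\zeta_j$. Let $b$ be a uniformly chosen $e_x$ times an independent uniform phase, and put

$$v=\eta\sum_{j\in J}\zeta_j|j\rangle+\gamma_Jb.$$

Draw $M$ from Haar measure subject to $M|0\rangle=|0\rangle$ and $Mv=O|0\rangle$. This is possible because both $v$ and $O|0\rangle$ are unit vectors orthogonal to $|0\rangle$. Call the resulting distribution $\mu^J$. It is $\Lambda$-symmetric for $\Lambda=\{|j\rangle:j\notin J\}$.

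We have $M^\dagger OM|0\rangle=v$. By (3) and (4),

$$(\partial_{2j-1}F,\partial_{2j}F)(0)=2\left(\operatorname{Re}\langle v|j\rangle,\operatorname{Im}\langle v|j\rangle\right).$$

This pair has Euclidean norm $2\eta$ for $j\in J$ and vanishes otherwise. Let $\hat J$ be the set of indices whose estimated pair has norm greater than $\eta$. Since $\sqrt2\varepsilon<\eta$, a correct estimate gives $\hat J=J$.

Now take $|J|=k-1$ and $\sin\alpha=\eta/\gamma_J$. For $j\notin J$, equation (5) gives

$$R_j^\dagger v=\eta\sum_{i\in J}\zeta_i|i\rangle+\eta\bar z_2|j\rangle+\gamma_{J\cup\{j\}}\,z_1\bar z_3\,b .$$

Also $R_j$ fixes $|0\rangle$. Hence $MR_j$ has the law of the unitary in $\mu^{J\cup\{j\}}$.

Since $\sin^2\alpha\le8\varepsilon^2\le1/2$, we have $\cos^2\alpha\ge e^{-16\varepsilon^2}$. Apply Lemma 2 with every $E_j$ equal to the event $\hat J=J$, whose probability under $\mu^J$ is at least $2/3$. This yields

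$$\sum_{j\notin J}\Pr_{\mu^{J\cup\{j\}}}[\hat J=J]\ \ge\ \frac{m-k+1}2\,e^{-16\varepsilon^2\nu},\qquad \nu\le\frac{24Q}{mK}.$$

Sum this inequality over all $J$ of size $k-1$. For a fixed $k$-set $J'$, the events $\hat J=J'\setminus\{j\}$, $j\in J'$, are disjoint errors. Their total probability is at most $\delta$. Therefore

$$\delta\binom mk\ \ge\ \binom m{k-1}\frac{m-k+1}2e^{-16\varepsilon^2\nu}=\frac k2\binom mk e^{-16\varepsilon^2\nu}.$$

Taking logarithms proves the explicit bound. The asymptotic form follows from $k=\Omega(\min\{L,1/\varepsilon\})$ and $k/\delta\ge3$. ∎

## 5 Optimal Learning

### 5.1 Gate-Model Quantum Neural Network

**Theorem 2.** The optimal cost of gradient estimation for a nonrecurrent learner is $\Theta(L^2\varepsilon^{-2}\log(L/\delta))$.

**Proof.** Lemma 1 gives the upper bound, and Theorem 1 gives $\Omega(L^2\varepsilon^{-2}\log(1/\delta))$. It remains to prove $\Omega(L^2\varepsilon^{-2}\log m)$ for $m\ge8$.

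Choose $j\in\{1,\dots,m\}$ uniformly, and put

$$A_j=\eta(|0\rangle\langle j|+|j\rangle\langle0|),\qquad\eta=2\varepsilon .$$

Use the encoder followed by identity layers, except for $W_L$. This last layer performs the measurement $(I\pm A_j)/2$. On outcome $y=\pm1$, it prepares a fixed eigenvector of $O$ with eigenvalue $y$. Then $F=\langle\Phi|A_j|\Phi\rangle$, so a correct gradient estimate at $0$ identifies $j$.

Fix the shared seed and consider one run. The joint state of the register and the ancillas before $W_L$ does not depend on $j$. The record $x$ of the run is the outcome of a measurement on the ancillas, which may depend on $y$. Reveal $y$ as well. Then

$$p_j(x,y)=p_0(x,y)\left(1+y\operatorname{tr}A_j\rho_{xy}\right),$$

where $p_0$ is the law with $A_j$ replaced by zero, and $\rho_{xy}$ is a density operator independent of $j$. Every density operator $\rho$ satisfies

$$\sum_j(\operatorname{tr}A_j\rho)^2\le4\eta^2\rho_{00}\sum_{j\ge1}\rho_{jj}\le\eta^2 .$$

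Relative entropy is at most the $\chi^2$ divergence. The average of $D(p_j\|p_0)$ over $j$ is therefore at most $\eta^2/m$.

Given $j$ and the seed, the runs are independent. Thus $R$ runs carry at most $R\eta^2/m$ nats of information about $j$. Fano's inequality requires at least $\frac23\ln m-\ln2\ge\frac13\ln m$ nats. Hence $R\ge m\ln m/(12\varepsilon^2)$, and each run costs $L$ calls. ∎

### 5.2 Recurrent Gate-Model Quantum Neural Network

By (1), all derivatives are inner products with one unit vector $\phi$. A recurrent learner can exploit this because the overlaps $\kappa_{ij}=(\chi_i,\chi_j)$ are cheap to measure.

**Lemma 3.** Fix $i$ and $\tau\in(0,1)$. A recurrent learner can estimate all $\kappa_{ij}$ with $j>i$ to error $\tau$, with failure probability at most $L^{-3}$, using $O(\sqrt L\,\tau^{-2}\log L)$ runs.

**Proof.** Add an ancilla in $|+\rangle$, and apply $P_i$ controlled on it just after $U_i$. Just after $U_j$, the observable $D_j=X\otimes P_j$ has expectation $\kappa_{ij}$, because the later isometries cancel in $\langle\chi_i|\chi_j\rangle$.

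Advance $r=\lceil144\sqrt L/\tau^2\rceil$ such runs in parallel. Let $\bar D_j$ be the average of $D_j$ over the runs, and put $\sigma=\tau/12$. At each $j>i$, perform the measurement with Kraus operators

$$(2\pi\sigma^2)^{-1/4}\exp\!\left(-\frac{(y-\bar D_j)^2}{4\sigma^2}\right),\qquad y\in\mathbb R .$$

Its outcome is distributed as a projective outcome of $\bar D_j$ plus Gaussian noise of variance $\sigma^2$.

If the outcome is discarded, the coherence between eigenvalues $x,x'$ is multiplied by $e^{-(x-x')^2/(8\sigma^2)}$. This is the same channel as applying $e^{-i\xi_jD_j/r}$ to every run, with a common centered Gaussian $\xi_j$ of variance $1/(4\sigma^2)$.

For the marginal law of outcome $j$, we may thus condition on the earlier $\xi$'s. The runs are then independent copies of one purified state $\varphi_\xi$. Let $\varphi_0$ be the undisturbed state. Since $D_s^2=I$, we have $\mathbb E\,e^{-i\xi_sD_s/r}=e^{-1/(8\sigma^2r^2)}I$. It follows that

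$$\mathbb E\|\varphi_\xi-\varphi_0\|^2\le2\left(1-e^{-L/(8\sigma^2r^2)}\right)\le\frac{\tau^2}{576}.$$

The expectation of $D_j$ moves by at most $2\|\varphi_\xi-\varphi_0\|$. By Markov's inequality, it moves by more than $\tau/3$ with probability at most $1/16$. Chebyshev's inequality gives the same bound for the sampling error and for the Gaussian noise.

Each outcome is therefore within $\tau$ of $\kappa_{ij}$ with probability at least $13/16$. Coordinatewise medians of $O(\log L)$ independent repetitions prove the claim. ∎

**Theorem 3.** The optimal cost of gradient estimation for a recurrent learner is

$$\Theta\!\left(\frac{L^2}{\varepsilon^2}\log\frac{\min\{L,1/\varepsilon\}}{\delta}\right).$$

The upper bound holds for arbitrary channel layers and uses only complete runs, without controlled calls.

**Proof.** The lower bound is Theorem 1. Put $u=\varepsilon/16$. If $L<u^{-10}$ or $\delta<1/L$, Lemma 1 already attains the claimed cost.

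Assume from now on that $L\ge u^{-10}\ge2^{60}$ and $\delta\ge1/L$. Define

$$B=\lfloor u^{-2}\rfloor,\qquad h=\lceil\log_9(4(B+1)/\delta)\rceil,\qquad H=\lceil\ln L\rceil .$$

We use two estimates of $a_j$, both based on Lemma 1.

- A *rough* estimate averages $\lceil3/u^2\rceil$ runs. By Chebyshev's inequality, it is within $2u$ of $a_j$ with probability at least $0.9$.
- A *fine* estimate averages $\lceil32u^{-2}\ln L\rceil$ runs. By Hoeffding's inequality, it is within $u/2$ of $a_j$ except with probability at most $L^{-3}$.

> **Algorithm 1. Optimal gradient estimation for a recurrent learner**
>
> **Step 1** (Initialization). Start with an empty list $S$ of pairs consisting of an index and a sign. Perform Steps 2–5 for $j=1,\dots,L$.
>
> **Step 2** (Prediction). Set $p_j=u\sum_{(i,\varsigma)\in S}\varsigma\,\hat\kappa_{ij}$.
>
> **Step 3** (Audit). With probability $L^{-1/2}$, go directly to Step 5.
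>
> **Step 4** (Screening). Start a counter at zero and take fresh rough estimates. Add one if an estimate differs from $p_j$ by more than $5u$, and subtract one otherwise. If the counter reaches $-h$, set $\hat g_j=-2p_j$ and move to the next index. If this has not happened after $H$ estimates, go to Step 5.
>
> **Step 5** (Correction). Take a fine estimate $\hat a_j$ and set $\hat g_j=-2\hat a_j$. If $|\hat a_j-p_j|\ge2u$, perform an *update*: append $(j,\operatorname{sign}(\hat a_j-p_j))$ to $S$, and obtain $\hat\kappa_{jj'}$ for all $j'>j$ from Lemma 3 with $\tau=u^2/2$.
>
> **Step 6** (Cutoff). Abort if the number of runs would ever exceed $ChL/u^2$, where $C$ is a sufficiently large absolute constant.

Since $h=O(\log(1/(\varepsilon\delta)))$, the cutoff enforces the claimed cost. The next subsection completes the proof by bounding the failure probability.

#### 5.2.1 Description and Method Validation

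We analyze the algorithm without the cutoff, and stop it at the first inaccurate fine estimate or failure of Lemma 3. Such a stop has probability at most $2L^{-2}$.

**Number of updates.** Associate with $S$ the vector $w=u\sum_{(i,\varsigma)\in S}\varsigma\chi_i$, which the learner never constructs. While $|S|\le B$,

$$|p_j-(w,\chi_j)|\le uB\tau\le u/2 .$$

By (1), an update with sign $\varsigma$ therefore has $\varsigma(\phi-w,\chi_j)\ge u$. Hence

$$\|\phi-w-u\varsigma\chi_j\|^2\le\|\phi-w\|^2-u^2 .$$

The squared distance starts at one. By induction, there are at most $B$ updates.

Call $j$ *good* if $|a_j-p_j|<3u$, and *bad* if $|a_j-p_j|>8u$. An index may be neither. Its type is determined before Step 3. Every index that is not good and reaches Step 5 causes an update.

**Accuracy.** Since $16u=\varepsilon$, an output can be wrong only if Step 4 accepts a bad index. For a bad index, each step of the counter is upward with probability at least $0.9$. The counter therefore reaches $-h$ with probability at most $9^{-h}$.

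Every bad index that is not accepted causes an update. The first accepted bad index must thus be among the first $B+1$ bad indices. The probability of a wrong output is at most $(B+1)9^{-h}\le\delta/4$.

**Cost.** We use three bounds.

1. *Fewer than $\lceil L^{3/4}\rceil$ indices fail to be good.* Each such index is audited with conditional probability $L^{-1/2}$, and each of these audits causes an update. Since $B\le L^{1/5}\le L^{1/4}/2$, Chernoff's inequality bounds the exceptional probability by $e^{-L^{1/4}/8}$.

2. *There are at most $2\sqrt L$ audits.* Chernoff's inequality bounds the exceptional probability by $e^{-\sqrt L/3}$.

3. *Good indices use at most $4hL$ rough estimates in total.* Their counter increments have conditional mean at most $-0.8$, while the sum of all these increments never falls below $-hL$. Azuma's inequality, applied to the first $4hL$ increments, bounds the exceptional probability by $e^{-hL/2}$.

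Suppose that all three bounds hold. The rough estimates then use $O((hL+L^{3/4}H)/u^2)$ runs. A fine estimate reached through Step 4 costs at most a constant times the $H$ rough estimates that precede it. Audits use $O(\sqrt L\,u^{-2}\log L)$ runs. The applications of Lemma 3 use

$$O(B\sqrt L\,u^{-4}\log L)=O(u^{-2}L^{9/10}\log L)$$

runs. The total is $O(hL/u^2)$, so the cutoff is not reached.

Altogether, the failure probability is at most

$$\frac\delta4+2L^{-2}+e^{-L^{1/4}/8}+e^{-\sqrt L/3}+e^{-hL/2}\le\delta .$$

This proves Theorem 3. ∎

### 5.3 Training and Second Derivatives

A training method need not estimate the gradient, so Theorem 1 alone does not bound its cost. Lemma 2 does.

**Theorem 4.** Let $L\ge204$ and $\varepsilon\le1/8$. Every recurrent learner for training needs $\Omega(L^2/\varepsilon^2)$ calls, even for unitary layers on $O(\log(L/\varepsilon))$ qubits. Conversely, $O(L^2\varepsilon^{-4}\log(1/\varepsilon))$ calls suffice. At fixed $\varepsilon$, the optimal cost is therefore $\Theta(L^2)$.

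**Proof.** *Upper bound.* Estimate the gradient to error $\varepsilon/4$, and stop if $\|\hat g\|_\infty\le3\varepsilon/4$. Otherwise, choose $j$ with $|\hat g_j|>3\varepsilon/4$ and move $\theta_j$ by $\varepsilon/8$ against the sign of $\hat g_j$.

Since $|\partial_j^2f|\le4$, this lowers the loss by at least $\varepsilon^2/16-\varepsilon^2/32=\varepsilon^2/32$. There are at most $64/\varepsilon^2$ such steps. Apply Theorem 3 at each step, with $\delta$ a small multiple of $\varepsilon^2$.

*Lower bound.* Let $y_\pm$ be unit eigenvectors of $O$ with eigenvalues $\pm1$. Choose a unitary $M_0$ with

$$M_0|0\rangle=\frac{y_++y_-}{\sqrt2},\qquad M_0e_1=\frac{y_+-y_-}{\sqrt2},$$

that maps the other basis vectors of $\mathcal E$ into the $-1$ eigenspace of $O$. Let $\mu$ be the law of $(M_0T,T^\dagger e_1)$ for uniform $T\in\mathcal T_\Lambda$. It is $\Lambda$-symmetric.

Set $\sin\alpha=\eta=2\varepsilon$. The component of $MR_\lambda\Phi$ in the $+1$ eigenspace is a multiple of $y_+$, and $M^\dagger y_+=(|0\rangle+b)/\sqrt2$. Under $\mu_\lambda$ the loss is therefore

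$$f(\theta)=2-\left|\langle0|\Phi\rangle+z_2\eta\langle\lambda|\Phi\rangle\right|^2.\tag{10}$$

Take $\Lambda=\{|1\rangle,\dots,|m\rangle\}$ and $\theta^0=0$, so that $f(\theta^0)=1$. For $\lambda=|j\rangle$, equations (2) and (10) give

$$f=2-Pq,\qquad P=\prod_{i\ne j}|c_i|^2,\qquad q=|c_j+z_2\eta s_j|^2\le1+\eta^2 .$$

Define $\mathcal L(\theta)=\{i:|s_i|\ge\eta/4\}$. We claim that a successful output has $|\mathcal L|\le17$ and $j\in\mathcal L$.

First, $f\le1$ implies $P(1+\eta^2)\ge1$. Hence $\sum_{i\ne j}|s_i|^2\le-\ln P\le\eta^2$, which gives $|\mathcal L|\le17$.

Next, suppose that $|s_j|<\eta/4$. Write $x=2\theta_{2j-1}$ and $y=2\theta_{2j}$. The Bloch vector of $(c_j,s_j)$ is

$$\mathbf r=(\sin x,\,-\cos x\sin y,\,\cos x\cos y).$$

We have $q=(1+\eta^2)(1+\mathbf n\cdot\mathbf r)/2$, where $\mathbf n$ is a unit vector at angle $2\arctan\eta$ from the north pole. The vector $\mathbf r$ lies at angle $2\arcsin|s_j|$ from that pole. Since $\eta\le1/4$, the angle $\beta$ between them lies in $[\eta,3\eta]$.

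The derivatives of $\mathbf r$ with respect to the two gate parameters are orthogonal tangent vectors of lengths $2$ and $2|\cos x|$. Moreover, $|\cos x|\ge1-2|s_j|^2\ge0.99$. Therefore

$$\|\nabla f\|_\infty\ge\frac{P(1+\eta^2)\,|\cos x|\sin\beta}{\sqrt2}\ge\frac{0.99\sin\eta}{\sqrt2}>\varepsilon .$$

Such an output is not successful, which proves the claim.

Let $E_j$ be the event that $|\mathcal L|>17$ or $j\notin\mathcal L$. By the claim, $\Pr_{\mu_j}[E_j]\le1/3$. Every output belongs to all but at most 17 of these events. Since $m\ge51$, the average of $\Pr_\mu[E_j]$ is at least $2/3$.

Take $N\ge13L^2/\varepsilon^2$. We may assume $Q\le N/13$, and Lemma 2 gives

$$\tfrac13\ge\tfrac12(1-\eta^2)^\nu.\tag{11}$$

Thus $\nu=\Omega(\varepsilon^{-2})$ and $Q=\Omega(mK/\varepsilon^2)$. ∎

The Hessian, for which [1] sought a closed form, costs another factor of $L$.

**Proposition 1.** Let $L\ge204$ and $\varepsilon\le1/8$. Estimating every entry of the Hessian to error $\varepsilon$, with success probability $2/3$, requires $\Omega(L^3/\varepsilon^2)$ calls. It is possible with $O(L^3\varepsilon^{-2}\log L)$ calls.

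**Proof.** Applying the shift rule twice gives, in one run, a $\pm1$ variable with mean $\partial_i\partial_jF/4$. Hoeffding's inequality gives the upper bound.

For the lower bound, use (10) with $\Lambda=\{|0,j,i\rangle:1\le j<i\le m\}$ and $N\ge13L^3/\varepsilon^2$. Suppose that only the parameters of blocks $j<i$ are nonzero. Then $\langle0|\Phi\rangle=c_jc_i$. The amplitude $\langle\lambda|\Phi\rangle$ equals $s_js_i$ if $\lambda=|0,j,i\rangle$, and vanishes for every other $\lambda\in\Lambda$. Hence

$$(\partial_{2j-1}\partial_{2i-1}f,\ \partial_{2j-1}\partial_{2i}f)(0)$$

equals $-2\eta(\operatorname{Re}z_2,\operatorname{Im}z_2)$ in the first case and zero in the second.

A correct estimate thus identifies $\lambda$. Let $E_\lambda$ be the event that the decoded label is not $\lambda$. Then $\Pr_{\mu_\lambda}[E_\lambda]\le1/3$, and the average of $\Pr_\mu[E_\lambda]$ is at least $1-1/|\Lambda|\ge2/3$. Lemma 2 again gives (11), so $Q=\Omega(|\Lambda|K/\varepsilon^2)=\Omega(L^3/\varepsilon^2)$. ∎

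## 6 Conclusions

We determined the cost of forward-only gradient estimation for gate-model QNNs with black-box layers, up to a constant factor. Side information and quantum memory together save at most a factor $\log L$ over the parameter-shift rule, and Algorithm 1 attains the full saving. A polynomial improvement requires reversed layers, a description of the layers, or additional structure.

The bounds are worst-case statements about layer calls. They do not apply to a circuit whose gates are all known and can be inverted. The advantage of Algorithm 1 is asymptotic, and we have not optimized its constants.

Two gaps remain. For training, the exponent of $1/\varepsilon$ is not determined by our bounds. For learners that pass only classical information between runs, the gradient cost lies between the bounds of Theorems 3 and 2. These coincide when $\varepsilon$ or $\delta$ is at most a fixed negative power of $L$.

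## A Appendix

### A.1 Abbreviations

**QNN:** quantum neural network. **RQNN:** recurrent quantum neural network.

### A.2 Notations

| Notation | Description |
|---|---|
| $L$, $Q$ | Numbers of trainable gates and of layer calls |
| $U_j$, $W_j$, $O$ | Trainable gate, fixed layer and readout |
| $F$, $f$ | Readout expectation and loss |
| $a_j$, $\kappa_{ij}$ | Half of $\partial_jF$, and the overlap $(\chi_i,\chi_j)$ |
| $m$, $K$ | Numbers of encoder blocks and of hidden layers |
| $\mathcal E$, $\mathcal J$, $N$ | Encoder space, its complement, and $\dim\mathcal J$ |
| $M$, $G_t$ | Product of all hidden layers, and of the first $t$ |
| $\Lambda$, $b$, $R_\lambda$ | Candidate labels, hidden vector, and the rotation coupling them |
| $B$, $h$, $H$ | Update bound, acceptance level and screening length in Algorithm 1 |
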